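\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Th}{\mathrm{Th}(\mathbb{R})}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\sgn}{\mathrm{sgn}}

\title{Smoothed Complexity Equals Worst-Case Complexity\\ for Quantified Constraints over the Real Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Numerical solvers for quantified constraints avoid degenerate cases by assuming that the truth value of their input survives small perturbations. We prove that, for the full first-order theory of the reals, this assumption does not reduce the complexity. Every sentence can be transformed in polynomial time into an equivalent prenex sentence, with bounded quantifiers and cubic polynomials, whose truth value survives every perturbation of these polynomials of inverse polynomial size in the $C^3$ norm. Hence the smoothed complexity of the theory equals its randomized worst-case complexity, up to polynomial changes in input length and running time. We also determine the complexity of stable sentences with $\exp$, $\sin$ and $\cos$, for continuous and for smooth perturbations.
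\end{abstract}

\section{Introduction}

The first-order theory of the real numbers is decidable~\cite{Tarski}. However, the best known algorithms take doubly exponential time~\cite{Collins}, and the problem is hard for nondeterministic exponential time and beyond~\cite{FR,Berman}. The formulas behind these bounds, and behind the lower bounds for quantifier elimination~\cite{DH}, use exact coincidences between their atoms. One may therefore hope that the difficulty disappears once degenerate inputs are set aside. Several results support this hope:

\begin{itemize}
\item Ratschan~\cite{Ratschan} solves bounded quantified inequality constraints by branching and pruning, provided that their truth value is stable under perturbations of the constants. He leaves the efficient treatment of equalities to future work.
\item Gao, Avigad and Clarke~\cite{GAC} show that, with a given tolerance, such problems need only polynomial space, for any number of quantifier alternations.
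\item B\"urgisser, Cucker, Lairez and Tonelli-Cueto~\cite{BCL,BCT} compute the homology of semialgebraic sets in singly exponential time, outside a small set of coefficient vectors. They allow arbitrary Boolean combinations of sign conditions. The classical algorithms for this problem are doubly exponential, too.
\item Erickson, van der Hoog and Miltzow~\cite{EHM} show that, for a range of problems in the existential theory, low precision suffices after a random perturbation.
\end{itemize}

In this paper we show that nothing of this kind holds for the full theory. We give a polynomial-time transformation that makes an arbitrary sentence stable without changing its truth value (Theorem~\ref{thm:main}). Every coefficient of every polynomial of the result, including the zero coefficients, may be changed by an inverse polynomial amount. One may even add arbitrary functions of all the variables, as long as they are small together with their first three derivatives. So the hardest instances fill balls of inverse polynomial radius.

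As a consequence, an algorithm that is fast on randomly perturbed sentences, in the sense of smoothed analysis~\cite{ST}, yields one that is fast on all sentences (Theorem~\ref{thm:smoothed}). This gives an unconditional exponential lower bound, and it excludes singly exponential smoothed time unless $\mathrm{NEXP}\subseteq\mathrm{BPEXP}$. The transformation also determines how much stability helps in the presence of $\exp$, $\sin$ and $\cos$ (Theorem~\ref{thm:class}). Stability under all continuous perturbations leaves a PSPACE-complete problem. Stability under smooth perturbations removes the transcendental functions and leaves exactly the complexity of Tarski's theory.

The idea is to let the sentence repair its own perturbation. A leading block of existential quantifiers chooses correction terms. By Brouwer's fixed point theorem, some choice cancels the perturbation to second order at the origin. The difficulty is that other choices might make a false sentence true. So the rest of the sentence has to check the correction. It has to do this using only the perturbed polynomials, and within a single quantifier prefix. We show that any correction that passes the checks reproduces exact addition and multiplication, and the correct order of quantifiers, in the tangent space at one point.

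Section~\ref{sec:prelim} defines stability. Section~\ref{sec:lax} reduces arbitrary sentences to non-strict inequalities over a cube. Section~\ref{sec:construction} describes the checks, Section~\ref{sec:rules} shows that they can be enforced, and Section~\ref{sec:correct} proves the main theorem. Section~\ref{sec:complexity} derives the complexity results, Section~\ref{sec:related} compares them with earlier work, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}
\label{sec:prelim}

Let $\Th$ be the set of true prenex sentences over the ordered field $\RR$, with unbounded quantifiers and with terms built from $0,1,+,-,\times$. A \emph{bounded sentence} has the form
\[
\Phi\;\equiv\;Q_1x_1\in I_1\ \dots\ Q_nx_n\in I_n\ \ \psi .
\]
Here the $I_i\subseteq[-1,1]$ are closed intervals with rational endpoints, and $\psi$ is a Boolean combination of sign conditions on a list of functions $p_1,\dots,p_s$. Unless stated otherwise, these are polynomials with rational coefficients.

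Given functions $g=(g_1,\dots,g_s)$ on $[-1,1]^n$, we obtain $\Phi[g]$ by replacing each $p_j$ by $p_j+g_j$. As in the condition-based analysis of semialgebraic problems~\cite{BCT}, the numerical data is the list of functions. A function that occurs in several sign conditions receives the same perturbation in all of them. We write $\|g\|_r$ for the largest absolute value on $[-1,1]^n$ of a partial derivative of order at most $r$ of some $g_j$. On vectors we use the maximum norm.

\begin{definition}
A bounded sentence $\Phi$ is \emph{$(r,\varepsilon)$-stable} iff $\Phi[g]$ and $\Phi$ have the same truth value for all $g$ of class $C^r$ with $\|g\|_r\le\varepsilon$.
\end{definition}

\begin{example}
The true sentence $\exists x\in[-1,1]\ \forall y\in[-1,1]\ [\,y\neq0\vee y-x=0\,]$ is $(1,\varepsilon)$-stable for small $\varepsilon$: the two perturbed curves still meet, and the first remains the graph of a function of $x$. It is not $(0,\varepsilon)$-stable, since a continuous perturbation can thicken the first curve.
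\end{example}

We read a prenex sentence as a game. The \emph{verifier} owns the existential variables and the \emph{falsifier} owns the universal ones. They choose values in the order of the prefix, and the verifier wins iff the matrix holds. A \emph{block} is a maximal sequence of consecutive variables with the same owner.

\section{Reduction to Lax Constraints}
\label{sec:lax}

Call a sentence \emph{lax} iff all its variables range over $[0,1]$ and its matrix is built by $\wedge$ and $\vee$ from atoms $p\ge0$, where $p$ is a term. Equations are allowed as pairs of such atoms. In this section we reduce $\Th$ to lax sentences. Later sections use only the statements of Lemmas~\ref{lem:lax} and~\ref{lem:primitive}.

Take an arbitrary prenex sentence of length $\ell$. Introduce an innermost existential variable for each subterm. Then substitute $(2t-1)/(t(1-t))$ for each variable, restrict the new variable $t$ by the guard $0<t<1$, and clear the positive denominators. This gives an equivalent sentence
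\begin{equation}\label{eq:start}
Q_1x_1\in[0,1]\ \dots\ Q_nx_n\in[0,1]\ \ \psi ,
\end{equation}
where $\psi$ is a monotone combination of atoms $p<0$, $p=0$, $p>0$. Each $p$ is an integer polynomial of constant size.

We use two classical results.

\emph{Cylindrical decomposition} (\cite{Collins}; \cite[Theorem 5.16 and Section 11.1]{BPR}). There are finite sets $\PP_i\subseteq\mathbb{Z}[x_1,\dots,x_i]$, with $\PP_0=\emptyset$, such that $\PP_i$ contains $x_i$ and $x_i-1$ for $i\ge1$, the set $\PP_n$ contains the polynomials of $\psi$, and the following holds. For $x\in\RR^{i-1}$ let $R_i(x)$ be the set of real roots of those $p(x,\cdot)$, $p\in\PP_i$, that are not identically zero. Over a connected semialgebraic set on which $\PP_{i-1}$ has constant signs, $R_i(x)$ is given by continuous functions with disjoint graphs, and $\PP_i$ has constant signs on each graph and each band between them. The number, degrees and coefficient lengths of all these polynomials are bounded by some $D\le 2^{2^{\ell^{O(1)}}}$. By downward induction on $i$, the winner of the position $(x,y)$ in~(\ref{eq:start}) is constant while $y$ stays strictly between consecutive elements of $R_i(x)\cap[0,1]$.

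\emph{Quantifier elimination} \cite[Theorem 14.16]{BPR}. Suppose that a subset of $\RR$ is defined using two blocks of $O(n)$ quantifiers and $D^{O(1)}$ integer polynomials, of degree at most $D$ and coefficient length at most $\tau$. Then it is defined without quantifiers by integer polynomials of coefficient length at most $\tau D^{n^{O(1)}}$.

Put $\omega_k=2^{-2^k}$. Call $x\in[0,1]^i$ \emph{$k$-deep} iff every $p\in\PP_i$ satisfies $p(x)=0$ or $|p(x)|\ge\omega_k$.

\begin{lemma}\label{lem:deep}
For a sufficiently large absolute integer $C$, the number $A=2^{\ell^C}$ has the following properties, for all integers $k\geq 0$ and all $k$-deep $x\in[0,1]^{i-1}$.
\begin{enumerate}
\item[(a)] Distinct elements of $R_i(x)\cap[0,1]$ differ by at least $2\omega_{k+A}$.
\item[(b)] If $y\in[0,1]$ belongs to $R_i(x)$ or has distance at least $\omega_k$ from it, then $(x,y)$ is $(k+A)$-deep.
\end{enumerate}
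\end{lemma}

\begin{proof}
The $k$-deep points with a given sign vector form a compact semialgebraic set, which has finitely many components. Over each component, the pairs $(x,y)$ in (b) form finitely many compact sets, each inside one graph or band. Hence the non-zero values $|p(x,y)|$ in (b) have a positive infimum, if there are any. The same holds for the differences in (a).

The condition $y\in R_i(x)$ is quantifier-free. So each of these two sets of values has a definition with two quantifier blocks and $\tau=O(D+2^k)$. Its infimum is then a non-zero root of an integer polynomial of coefficient length at most $2^kD^{n^{O(1)}}$. By Cauchy's bound it is at least $2\omega_{k+A}$.
\end{proof}

\begin{lemma}\label{lem:lax}
$\Th$ reduces in polynomial time to the set of true lax sentences.
\end{lemma}

\begin{proof}
Modify the game~(\ref{eq:start}) as follows. After each move $x_i$, the other player chooses a bit $b_i$. Put
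\[
L_i=2\cdot4^{n-i}A,\qquad k_0=0,\qquad k_i=k_{i-1}+2A+2b_iL_i,\qquad \theta=\omega_{k_n+A}.
\]
In $\psi$, replace $p<0$, $p=0$ and $p>0$ by $p\le-\theta$, $-\theta\le p\le\theta$ and $p\ge\theta$, respectively.

We claim that the winner $W$ of the old game wins the new one. After round $i$, with moves $x\in[0,1]^i$, player $W$ maintains a $k_i$-deep position $x^*$ that is winning for $W$ in the old game and satisfies $|x-x^*|\le\omega_{k_i+L_i}$. Since $k_i+L_i\le k_{i-1}+L_{i-1}$, only the new coordinate $y^*$ of $x^*$ needs attention. Write $k=k_{i-1}$.

\begin{itemize}
\item If $W$ moves, there is a winning value $y^*$ that is an element of $R_i(x^*)\cap[0,1]$ or the midpoint of two consecutive ones. $W$ plays it. By both parts of Lemma~\ref{lem:deep}, $(x^*,y^*)$ is $(k+2A)$-deep. This suffices for either bit.
\item If the opponent plays $y$ within $\omega_{k+2L_i}$ of $R_i(x^*)$, let $y^*\in[0,1]$ be a nearest element, and let $W$ choose $b_i=0$. The new position is $(k+A)$-deep, and $k_i+L_i\le k+2L_i$.
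\item For any other $y$, put $y^*=y$ and $b_i=1$. The new position is $(k+2L_i+A)$-deep.
\end{itemize}

At the end $|x-x^*|\le\theta^2$ and $\omega_{k_n}\ge2\theta$. For large $C$, each polynomial $p$ of $\psi$ thus satisfies $|p(x)-p(x^*)|<\theta$. So each new atom holds at $x$ iff the old atom holds at $x^*$. This proves the claim.

It remains to write the new game as a lax sentence. An existential bit is a variable with $b^2=b$. A universal bit is expressed by $\forall b'\,\exists b\,[\,b^2=b\wedge-1\le2(b-b')\le1\wedge\dots]$. To define $\theta$ we use the doubling device of Fischer and Rabin~\cite{FR}. Let $F_0(u,v)$ be $v=u^2$, and let $F_{j+1}(u,v)$ be
\[
\exists w\ \forall b\in\{0,1\}\ \exists u',v'\ [\,u'=(1-b)u+bw\ \wedge\ v'=(1-b)w+bv\ \wedge\ F_j(u',v')\,].
\]
Then $F_j$ has $O(j+1)$ atoms, and $F_j(\omega_k,v)$ holds iff $v=\omega_{k+2^j}$. The number $k_n+A$ is a sum of $O(n)$ powers of two with polynomially bounded exponents, some of them switched on by the bits $b_i$. So a chain of these formulas, starting at $\omega_0=1/2$, defines $\theta$. Finally we move all quantifiers to the front.
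\end{proof}

Call an atom $q\ge0$ \emph{primitive} iff $q$ is one of
\[
\pm x_i,\qquad\pm(x_i-1),\qquad\pm(x_i+x_j-x_k),\qquad\pm(x_ix_j-x_k),
\]
with $i,j,k$ distinct.

\begin{lemma}\label{lem:primitive}
From a lax sentence $\phi$ one can compute in polynomial time a prefix $Q_1x_1\dots Q_nx_n$, which extends that of $\phi$ by existential quantifiers, and a monotone combination $\Gamma$ of primitive atoms, with these properties.
\begin{enumerate}
\item[(T)] If $\phi$ is true, the verifier can make $\Gamma$ true with moves in $[0,1]$, against arbitrary real moves.
\item[(F)] If $\phi$ is false, then for each $R\ge1$ there is a $\delta>0$ as follows. With moves in $[0,1]$, against moves in $[-R,R]$, the falsifier can make $\Gamma$ false even when every atom $q\ge0$ is weakened to $q\ge-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent each subterm as $2^r(u-v)$ with $u,v\in[0,1]$. For a negation, exchange $u$ and $v$. For a sum, pass to a common $r$ by halving, and then take averages. For a product, use $u=(u_1u_2+v_1v_2)/2$, $v=(u_1v_2+v_1u_2)/2$ and $r=r_1+r_2+1$. The exponents $r$ stay linear in the length of the term. If we halve before adding, all intermediate values lie in $[0,1]$. Give each of them an innermost existential variable, and express $u-v\ge0$ by $v+w=u$ with a new existential $w$. Primitive equations define $0$, $1$, copies of variables, and $1/2$. So we obtain an equivalent lax sentence whose matrix $\Gamma_{n+1}$ has primitive atoms. Put $\Gamma=\Gamma_1$, where
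\[
\Gamma_i\equiv
\begin{cases}
x_i\ge0\ \wedge\ 1-x_i\ge0\ \wedge\ \Gamma_{i+1}&\text{if }Q_i=\exists,\\
-x_i\ge0\ \vee\ x_i-1\ge0\ \vee\ \Gamma_{i+1}&\text{if }Q_i=\forall.
\end{cases}
\]

Property (T) is immediate. For (F), note that lax formulas define closed sets, so the falsifier can take all winning moves in $(0,1)$. Hence the sentence with matrix $\Gamma$, universal ranges $[0,1]$ and existential ranges $[-R,R]$ is false. Consider its degree of truth~\cite{Ratschan}: read $q\ge0$ as $q$, read $\exists$ and $\vee$ as maximum, and read $\forall$ and $\wedge$ as minimum. All extrema are attained, so this number is negative. Let $\delta$ be half its absolute value.
\end{proof}

\section{A Sentence that Checks its Polynomials}
\label{sec:construction}

Fix a lax sentence $\phi$, with the prefix and matrix $\Gamma$ from Lemma~\ref{lem:primitive}. We construct a bounded sentence $\Psi$. The correction terms will be added in Section~\ref{sec:correct}.

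\subsection{Variables and Polynomials}

Put $N=n+3$ and $K=10N$. The variables are $w=(\sigma,y_1,\dots,y_N)$, quantified in this order, with the bounds
\[
|\sigma|\le\frac1{4K(N+1)},\qquad|y_l|\le1 .
\]
We also write $\mu=y_1$, $\nu=y_2$, and $z_i=y_{i+3}$ for $0\le i\le n$. The variables $\sigma,\mu,\nu,z_0$ are universal, and for $i\geq1$ the variable $z_i$ has the quantifier $Q_i$. Informally, $\sigma$ is a scale, $\mu$ and $\nu$ select a test, and $z_i/z_0$ stands for $x_i$.

Let $\QQ$ be the set of forms in the left column of the following table. The index $i$ may be $0$ in the first row. In the other rows, $i,j,k\in\{1,\dots,n\}$ are distinct. We identify each primitive atom with its homogenization in $\QQ$.

\begin{center}
\begin{tabular}{|l|l|}\hline
form $q$ & flats of $q$\\ \hline
$\pm z_i$ & $\{z_i\}$\\
$\pm(z_i-z_0)$ & $\{z_0,z_i\}$, $\{z_i-z_0\}$\\
$\pm(z_i+z_j-z_k)$ & $\{z_i,z_j,z_k\}$, $\{z_i,\,z_j-z_0,\,z_k-z_0\}$, $\{z_i-z_0,\,z_j,\,z_k-z_0\}$\\
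$\pm(z_iz_j-z_0z_k)$ & $\{z_0,z_i\}$, $\{z_0,z_j\}$, $\{z_k,z_i\}$, $\{z_k,z_j\}$,\\
 & $\{z_i-z_0,\,z_j-z_0,\,z_k-z_0\}$\\ \hline
\end{tabular}
\end{center}

Each $q$ is a combination of the members of any one of its flats, with multipliers of the form $\pm1$ or $\pm z_l$. For $q\in\QQ$ put
\[
P_q=q+c,\qquad\text{where }c=\nu^3-4\sigma^2\nu .
\]
We call $\kappa=-3,-1,1,3$ the \emph{nodes}, and attach to them the signs $s_\kappa=-1,1,-1,1$. One checks that
\begin{equation}\label{eq:cubic}
s_\kappa(v^3-4v)\ge1\quad\text{whenever }|v-\kappa|\le0.6 .
\end{equation}

The polynomials of $\Psi$ are the $P_q$ and the linear forms named below, each listed once. The latter include
\[
U_l=K\sigma+y_l-y_{l+1}\qquad(0\le l\le N),\qquad\text{with }y_0=y_{N+1}=0 .
\]

\subsection{Tests}

A test attaches linear forms, called \emph{pins}, to the variables of a final segment of $z_0,\dots,z_n$. The owner of such a variable has to make its pin vanish. Every pin of $z_l$ has the form $z_l-\lambda$, where $\lambda$ is $0$, $\pm\sigma$, or an earlier variable. There are three kinds of tests.

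\begin{description}
\item[Incidence tests.] Choose $q\in\QQ$ and a flat $F$ of $q$. A member $z_l$ or $z_l-z_0$ of $F$ is the pin of $z_l$. Each remaining $z_l$ gets the pin $z_l-\pi_l\sigma$. There is one test for each such vector $\pi$ with entries in $\{-1,0,1\}$, at most two of them non-zero.
\item[Order tests.] Choose $z_i$ and a variable $z_k$ in a later block. Let $z_j$ be the first variable of the block that follows the block of $z_i$. The variables before $z_j$ have no pins. The variable $z_j$ has two alternative pins $z_j-\beta\sigma$, $\beta\in\{0,1\}$. If $k\neq j$, then $z_k$ has the pin $z_k-z_j$. Every other $z_l$ with $l>j$ has the pin $z_l$. If $z_i$ is universal, there are two copies of this test, labelled $\gamma=0$ and $\gamma=1$.
\item[The evaluation.] This test has no pins.
\end{description}

We number the tests $1,\dots,T$, where $T=N^{O(1)}$.

\subsection{Rules}

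The matrix of $\Psi$ says that the verifier wins under the following rules. The first applicable rule decides the play.

\begin{enumerate}
\item[R1.] If $\sgn\,U_{l-1}\neq\sgn\,U_l$ for some $l$, the owner of $y_l$ loses, for the largest such $l$. Here signs take the values $-1,0,1$.
\item[R2.] If all $U_l$ are negative, the verifier wins. If all are zero, the verifier wins iff all polynomials of $\Psi$ vanish.
\item[R3.] If one of the forms $4l\sigma\pm y_l$ with $1\le l\le N$ is non-positive, the owner of $y_l$ loses, for the smallest such $l$.
\item[R4.] Consider the pairs of a test $t$ and a node $\kappa$, where $\kappa=3$ unless $t$ is an incidence test. The \emph{selected} pair is the first one for which the four forms
\[
\sigma\pm4(T\mu-t\sigma),\qquad\sigma\pm2(\nu-\kappa\sigma)
\]
are positive. If there is none, the verifier wins.
\item[R5.] If some variable has pins in the selected test and none of them vanishes, the owner of the last such variable loses.
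\item[R6.] Otherwise the verifier wins iff the following holds.
\begin{itemize}
\item In an incidence test: $s_\kappa P_q\ge0$.
\item In an order test with $z_i$ existential: $P_{z_i}\ge0$ and $P_{-z_i}\ge0$.
\item In an order test with $z_i$ universal: $P_{z_i}\ge0$ if $\beta=\gamma$, and $P_{-z_i}\ge0$ if $\beta\ne\gamma$. Here $\beta=0$ if the pin $z_j$ vanishes, and $\beta=1$ otherwise.
\item In the evaluation: $2z_0-\sigma\le0$, or $\Gamma$ holds with each atom $q\ge0$ replaced by $P_q\ge0$.
\end{itemize}
\end{enumerate}

These rules form a Boolean formula of polynomial size in the signs of polynomials of degree at most three, with integer coefficients of size $N^{O(1)}$.

\section{Enforcing the Rules}
\label{sec:rules}

Now consider $\Psi[G]$, where $\|G\|_3\le\eta$. The rules then refer to the perturbed functions $\widehat p=p+G_p$. Any move can influence any of them. We show that a player can nevertheless avoid being blamed for the moves of the opponent.

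We write $E$ for any number, vector or list of coefficients whose entries are bounded in absolute value by $N^{O(1)}\eta$. All exponents $O(1)$ are absolute constants. We make a fixed number of estimates and do not iterate them. So we can fix $\eta=N^{-C}$, with $C$ an absolute integer, such that every $E$ is smaller than the inverse polynomial quantities with which it is compared.

Extend $G$ to $\RR^{N+1}$ by composing it with the nearest point projection onto the cube. The extension has Lipschitz constant $E$. By the contraction principle we have:

\begin{quote}
$(*)$ If a square system of linear forms has an inverse of norm $N^{O(1)}$, then the perturbed system is a bijection whose inverse has Lipschitz constant $N^{O(1)}$.
\end{quote}

This applies to $U_0,\dots,U_N$. It also applies to the coordinates before $y_l$ together with either $U_l,\dots,U_N$ or one pin for each of $y_l,\dots,y_N$.

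In particular, $\widehat U_0,\dots,\widehat U_N$ have a unique common zero $b$, and $b=E$. So $b$ lies in the interior of the quantifier bounds. Call $G$ \emph{centered} iff all $\widehat p$ vanish at $b$. Put $\rho=\sigma-b_\sigma$.

Suppose that all $\widehat U_l(w)$ have the same sign, and let $S$ be their sum. By $(*)$ we have $|w-b|\le N^{O(1)}|S|$, and therefore $S=(N+1)K\rho+ES$. Hence, in every play that R1 does not decide,
\begin{equation}\label{eq:common}
\sgn\,\widehat U_l(w)=\sgn\,\rho\quad\text{for all }l,\qquad|w-b|\le N^{O(1)}|\rho| .
\end{equation}

\begin{lemma}\label{lem:safe}
In every position, the owner of the next variable $y_l$ has a \emph{safe} move: one for which R1 does not blame $y_l$, however the play continues.
\end{lemma}

\begin{proof}
Complete the position to the point $w^*$ at which $\widehat U_l=\dots=\widehat U_N=0$. Then $y_l^*=-(N-l+1)K\sigma+E$. Put $d=\widehat U_{l-1}(w^*)$ and play
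\[
y_l=y_l^*+d/2=\bigl(y_{l-1}-(N-l)K\sigma\bigr)/2+E\ \in[-1,1].
\]
R1 can blame $y_l$ only if $\widehat U_l,\dots,\widehat U_N$ have a common sign at the final point $w$. Let $S$ be their sum. By $(*)$, $|w-w^*|\le N^{O(1)}|S|$. Since $U_l+\dots+U_N=(N-l+1)K\sigma+y_l$, we get $S=d/2+ES$. Therefore $\widehat U_{l-1}(w)=d-d/2+ES=S+ES$ has this sign, too.
\end{proof}

\begin{lemma}\label{lem:center}
If $G$ is not centered, the falsifier wins. If $G$ is centered and the first move has $\rho\le0$, the verifier wins.
\end{lemma}

\begin{proof}
In the first case the falsifier chooses $\rho=0$ and then makes safe moves. Either the verifier loses by R1, or $w=b$ by~(\ref{eq:common}) and the verifier loses by R2. In the second case the verifier makes safe moves and wins by R1 or R2.
\end{proof}

From now on assume that $G$ is centered and $\rho>0$. We describe moves in the normalized coordinates $\xi=(w-b)/\rho$, so that $\xi_\sigma=1$. We write $\xi_l$ for the coordinate that belongs to $y_l$, with $\xi_0=0$. Whenever $|\xi|\le N^{O(1)}$, every linear form $p$ of $\Psi$ satisfies
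\begin{equation}\label{eq:linear}
\widehat p(w)=\rho\,(p(\xi)+E).
\end{equation}

\begin{definition}
A position is \emph{tame} iff $|\xi_l|\le4l+1$ for all $y_l$ chosen so far. A move is \emph{modest} iff $|\xi_l|\le4l-1$. A player is \emph{careful} iff that player makes modest moves in tame positions, and safe moves in all others.
\end{definition}

By the bound on $\sigma$, modest moves respect the quantifier bounds.

\begin{lemma}\label{lem:careful}
Either a careful player wins by R1--R3, or the play is tame and none of these rules decides it.
\end{lemma}

\begin{proof}
Consider a modest move $y_l$ in a tame position. Suppose that $\widehat U_l,\dots,\widehat U_N$ have a common sign at the final point, and let $S$ be their sum. By $(*)$, $|w-b|\le N^{O(1)}(\rho+|S|)$. Hence
\[
S=\rho\bigl((N-l+1)K+\xi_l\bigr)+E(\rho+|S|),
\]
and so $0<S\le N^{O(1)}\rho$. Now~(\ref{eq:linear}) gives $\widehat U_{l-1}=\rho(K+\xi_{l-1}-\xi_l+E)>0$. Together with Lemma~\ref{lem:safe}, this shows that R1 never blames a careful player.

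If R1 does not decide, then by~(\ref{eq:common}) neither does R2, and~(\ref{eq:linear}) holds. So a modest move does not trigger R3, whereas a move with $|\xi_l|>4l+1$ does. If there is a move of the latter kind, the first one belongs to the opponent, and all earlier moves of the careful player were modest. Then the opponent loses. Otherwise the play is tame and all moves of the careful player were modest.
\end{proof}

Consider R4 in a tame play. By~(\ref{eq:linear}), the falsifier can select a permitted pair $(t,\kappa)$ by the modest moves $\xi_\mu=u$ and $\xi_\nu=\kappa$, for any $u$ with $|u-t/T|\le1/(5T)$. Conversely, if $(t,\kappa)$ is selected, then
\begin{equation}\label{eq:window}
|\xi_\mu-t/T|<1/(3T),\qquad|\xi_\nu-\kappa|<0.6 .
\end{equation}
So at most one pair remains possible after the first three moves.

A player \emph{follows the pins} of this test by moving as follows at a pinned variable $z_l$ in a tame position: solve the perturbed pins of $z_l,\dots,z_n$ for these variables, given the earlier moves, and play the first coordinate of the solution. In an order test, the owner of $z_j$ first chooses $\beta$.

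\begin{lemma}\label{lem:pins}
Moves that follow the pins are modest, and R5 does not blame them. If a tame play reaches R6, its pinned variables form the unique solution of the perturbed pins, given the other variables and $\beta$. If the owner of $z_j$ follows the pins, the value of $\beta$ in R6 is the chosen one.
\end{lemma}

\begin{proof}
The solutions are unique by $(*)$. They satisfy $|\xi|\le N^{O(1)}$, because all pins vanish at $b$. By~(\ref{eq:linear}), the move then equals $0$, $\pm1$ or an earlier normalized coordinate, up to $E$. So it is modest. If all later pins vanish at the end, uniqueness shows that the final point is the solution computed by the player. Then the player's own pin vanishes, too. The two alternative pins of $z_j$ differ by $\rho(1+E)$, so they cannot both vanish.
\end{proof}

In the strategies below, the player under consideration is careful and follows the pins. So we only have to specify modest values for the unpinned variables, and to examine tame plays that reach R6.

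\section{Stabilization}
\label{sec:correct}

We first show that the verifier passes all tests if the perturbation has been cancelled to second order. The cubic term $c$ absorbs what remains of it.

\begin{lemma}\label{lem:complete}
Suppose that $\phi$ is true, $\|G\|_3\le\eta$, and all derivatives of $G$ of order at most two vanish at $0$. Then $\Psi[G]$ is true.
\end{lemma}

\begin{proof}
Here $b=0$, $G$ is centered, and $\rho=\sigma$. By Lemma~\ref{lem:center} we may assume $\sigma>0$. If no permitted pair satisfies~(\ref{eq:window}), a careful verifier wins by R1--R4. Otherwise, let $(t,\kappa)$ be this pair. In a tame play, Taylor's theorem and~(\ref{eq:cubic}) give
\[
G_p(w)=E\sigma^3\ \text{ for all }p,\qquad s_\kappa c(w)\ge\sigma^3 .
\]

In an incidence test, the unperturbed pins have values $E\sigma^3$. Hence $q(w)=E\sigma^3$, and $s_\kappa\widehat P_q>0$.

In the other tests $\kappa=3$, so $q(w)\ge0$ implies $\widehat P_q(w)>0$. In an order test the verifier gives the value $0$ to all unpinned existential variables. This wins if $z_i$ is existential. If $z_i$ is universal, the verifier owns $z_j$ and wins by choosing $\beta=\gamma$ iff $z_i\ge0$.

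In the evaluation, $z_0\le0$ makes the perturbed form $2z_0-\sigma$ negative, so any modest moves win. If $z_0>0$, the verifier applies the strategy (T) to $x_i=z_i/z_0$. These moves are modest, since $z_0\le13\sigma$. Every true atom of $\Gamma$ gives $\widehat P_q>0$, and $\Gamma$ is monotone.
\end{proof}

For the converse, assume in the next four lemmas that $\|G\|_3\le\eta$ and that $\Psi[G]$ is true. We assume nothing else about $G$. By Lemma~\ref{lem:center} it is centered. Let $Dp$ be the differential of $\widehat p$ at $b$. For quadratic $q\in\QQ$, let $H_q$ be the quadratic term of the Taylor expansion of $\widehat P_q$ at $b$. Since $b=E$, we have $Dp=p+E$ for linear $p$, $DP_q=q+E$ for linear $q$, and $H_q=q+E$ for quadratic $q$.

\begin{lemma}\label{lem:incidence}
Let $F$ be a flat of $q$, and let $V_F$ be the common kernel of the $Dp$ with $p\in F$. Then $DP_q$ vanishes on $V_F$. If $q$ is quadratic and $DP_q=0$, then $H_q$ vanishes on $V_F$.
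\end{lemma}

\begin{proof}
Let $h=DP_q$ and $d=1$ for the first claim, and $h=H_q$ and $d=2$ for the second. As $\rho\to0$, the functions $\rho^{-d}\widehat P_q(b+\rho\xi)$ converge to $h(\xi)$, uniformly on bounded sets.

Fix $\pi$, and let $t$ be the test for $q,F,\pi$. Let $\xi^\pi(u,v)$ be the unique vector with first coordinates $(1,u,v)$ on which the differentials of all pins of $t$ vanish. It is an affine function of $(u,v)$ with values in $V_F$.

Let the falsifier select $(t,\kappa)$ with $\xi_\mu=u$ and $\xi_\nu=\kappa$. Since this strategy does not win, the solution of the perturbed pins satisfies $s_\kappa\widehat P_q\ge0$. In normalized coordinates these solutions are bounded, and each limit point for $\rho\to0$ solves the linearized pins. So they converge to $\xi^\pi(u,\kappa)$, and
\[
s_\kappa\,h(\xi^\pi(u,\kappa))\ge0\qquad\text{for all four nodes }\kappa .
\]
The polynomial $f(v)=h(\xi^\pi(u,v))$ has degree at most two. Therefore
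\[
-f(-3)+3f(-1)-3f(1)+f(3)=0 .
\]
All four summands are non-negative, so $f=0$. This holds for an interval of values $u$. Hence $h(\xi^\pi(u,v))=0$ for all $u$ and $v$.

As coordinates on $V_F$ we can use $\sigma,\mu,\nu$ and the $z_l$ that have no pin in $F$. On the slice $\sigma=1$, the form $h$ is a polynomial of degree at most two in the other coordinates. For $|u|,|v|\le1$, the point $\xi^\pi(u,v)$ has the coordinates $(u,v,\pi)+E$. So this polynomial has a zero within distance $E$ of every point with entries in $\{-1,0,1\}$, at most two of them non-zero.

Let $\Lambda$ be the largest absolute value of its coefficients. Its values at these points are then $E\Lambda$. By finite differences, every coefficient is at most a constant times the largest of these values. Thus $\Lambda=E\Lambda$, and $\Lambda=0$. Since $h$ is homogeneous, it vanishes on $V_F$.
\end{proof}

These incidences force exact arithmetic in suitable linear coordinates.

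\begin{lemma}\label{lem:arithmetic}
There are linear forms $X_i=z_i+E$, for $0\le i\le n$, and numbers $\lambda_q>0$, such that for all $q\in\QQ$,
\[
\rho^{-\deg q}\,\widehat P_q(b+\rho\xi)\longrightarrow\lambda_q\,q\bigl(X_0(\xi),\dots,X_n(\xi)\bigr)\qquad(\rho\to0),
\]
uniformly on bounded sets.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:incidence} to the rows of the table. By the first row, $DP_{\pm z_i}$ is a multiple of $Dz_i$. By the second, the non-zero form $DP_{\pm(z_i-z_0)}$ is both a multiple of $D(z_i-z_0)$ and a combination of $Dz_i$ and $Dz_0$. So
\[
D(z_i-z_0)=\alpha_i\,Dz_i-\alpha_i'\,Dz_0,\qquad\alpha_i,\alpha_i'=1+E .
\]
Put $X_0=Dz_0$ and $X_i=(\alpha_i/\alpha_i')Dz_i$. Then $\sigma,\mu,\nu,X_0,\dots,X_n$ are linear coordinates, and every $V_F$ is defined by substituting $X$ for $z$ in $F$.

In the third row, $DP_q$ is a combination of $X_i,X_j,X_k$ that vanishes when they have the values $(0,1,1)$ or $(1,0,1)$. So it is a multiple of $X_i+X_j-X_k$.

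In the fourth row, $DP_q$ is a combination of $X_0,X_i$, and also of $X_k,X_j$. So it is zero, and $H_q$ vanishes on all five spaces $V_F$. By the first four, each monomial of $H_q$ contains a variable from each of the sets $\{X_0,X_i\}$, $\{X_0,X_j\}$, $\{X_k,X_i\}$, $\{X_k,X_j\}$. This leaves only $X_iX_j$ and $X_0X_k$. By the fifth, their coefficients are opposite.

In every case the leading term is $\lambda_q\,q(X)$, and comparing coefficients gives $\lambda_q=1+E$.
\end{proof}

It remains to exclude that a later move changes the meaning of an earlier one.

\begin{lemma}\label{lem:order}
The form $X_i$ does not depend on variables in blocks after that of $z_i$.
\end{lemma}

\begin{proof}
Let $z_j$ begin the next block, and let $e_l$ be the unit vector of $z_l$. Suppose that $\Lambda=\max_{l\ge j}|X_i(e_l)|$ is positive. If $|X_i(e_j)|\ge\Lambda/2$, put $k=j$ and $\Delta=e_j$. Otherwise let $k$ attain the maximum, and put $\Delta=e_j+e_k$. In both cases $|X_i(\Delta)|\ge\Lambda/2$. Let $s$ be the sign of $X_i(\Delta)$.

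Consider the order test for $z_i$ and $z_k$. For any tame position before $z_j$, let $\xi^0$ and $\xi^1$ be the normalized solutions of the perturbed pins for $\beta=0$ and $\beta=1$. They agree on all coordinates before $z_j$, and $\xi^1-\xi^0=\Delta+E$ by~(\ref{eq:linear}). Hence
\begin{equation}\label{eq:gap}
s\,\bigl(X_i(\xi^1)-X_i(\xi^0)\bigr)=|X_i(\Delta)|+E\Lambda\ge\Lambda/3 .
\end{equation}
By Lemma~\ref{lem:arithmetic}, the falsifier can choose $\rho$ so small that, in every tame play, $\pm X_i(\xi)\le-\Lambda/6$ implies $\widehat P_{\pm z_i}<0$. The falsifier selects the test and gives the normalized value $0$ to all unpinned universal $z_l$ with $l\ne i$.

If $z_i$ is existential, the falsifier owns $z_j$. By~(\ref{eq:gap}), some $\beta$ has $|X_i(\xi^\beta)|\ge\Lambda/6$, and this choice wins.

If $z_i$ is universal, the falsifier uses the copy $\gamma=0$ when $s=1$, and the copy $\gamma=1$ otherwise. All variables between $z_i$ and $z_j$ are universal. The sum $X_i(\xi^0)+X_i(\xi^1)$ depends continuously on the normalized move $v\in[-1,1]$ for $z_i$, and equals $2v+E$. So the falsifier can make it zero. Then~(\ref{eq:gap}) gives $X_i(\xi^\gamma)\le-\Lambda/6$ and $X_i(\xi^{1-\gamma})\ge\Lambda/6$. The verifier loses for either $\beta$.

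Both cases contradict the truth of $\Psi[G]$.
\end{proof}

\begin{lemma}\label{lem:sound}
The sentence $\phi$ is true.
\end{lemma}

\begin{proof}
Otherwise, take $\delta$ and a strategy from (F), for $R=4N+2$. By Lemma~\ref{lem:arithmetic}, the falsifier can choose $\rho$ so small that, in every tame play, $q(X(\xi))<-\delta$ implies $\widehat P_q<0$. The falsifier selects the evaluation.

By Lemma~\ref{lem:order}, the value $x_i=X_i(\xi)$ is fixed as soon as the block of $z_i$ has been played. In a tame play it lies in $[-R,R]$. In each universal block the falsifier gives the $X_i$ of this block the values prescribed by (F), and in the first block also arranges $X_0=1$. This requires solving a linear system whose matrix is the identity up to $E$. The resulting normalized moves lie within $E$ of $[0,1]$, so they are modest.

At the end, the perturbed form $2z_0-\sigma$ equals $\rho(1+E)>0$. Moreover, $\widehat P_q\ge0$ holds only for atoms with $q(x)\ge-\delta$. By (F) and monotonicity the falsifier wins, a contradiction.
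\end{proof}

Now we add the correction terms.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm with the following specification.
\begin{description}
\item[Given:] A prenex sentence $\chi$ over the ordered field of real numbers.
\item[Find:] A bounded sentence $\Phi$, whose polynomials have degree at most three and polynomially bounded integer coefficients, and an integer $m\geq1$ in unary, such that for every $g$ of class $C^3$ with $\|g\|_3\le1/m$,
\[
\Phi[g]\text{ is true}\iff\chi\text{ is true}.
\]
\end{description}
\end{theorem}

\begin{proof}
Compute an equivalent lax sentence $\phi$ by Lemma~\ref{lem:lax}, and construct $\Psi$. Put $m=3(N+2)^2/\eta$. For each polynomial $p$ of $\Psi$ and each monomial $w^\alpha$ of degree at most two, introduce a variable $a_{p,\alpha}$. Let $\Phi$ result from $\Psi$ by replacing each $p$ by
\[
p(w)+\sum_{|\alpha|\le2}a_{p,\alpha}w^\alpha
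\]
and putting the quantifiers $\exists a_{p,\alpha}\in[-1/m,1/m]$ in front.

Let $\|g\|_3\le1/m$. Once $a$ is chosen, the rest of $\Phi[g]$ is $\Psi[G]$, where
\[
G_p(w)=\sum_{|\alpha|\le2}a_{p,\alpha}w^\alpha+g_p(a,w).
\]
By the choice of $m$ we have $\|G\|_3\le\eta$. So if $\Phi[g]$ is true, then $\phi$ is true by Lemma~\ref{lem:sound}.

Conversely, consider the continuous map
\[
a\longmapsto\Bigl(-\frac1{\alpha!}\,\partial_w^\alpha g_p(a,0)\Bigr)_{p,\alpha}.
\]
It sends the cube of admissible values of $a$ into itself, and so it has a fixed point by Brouwer's theorem. For this $a$, all derivatives of $G$ of order at most two vanish at $0$. So if $\phi$ is true, then $\Phi[g]$ is true by Lemma~\ref{lem:complete}.
\end{proof}

\section{Complexity}
\label{sec:complexity}

\subsection{Random Perturbations}

Take a bounded sentence of length $\ell$ with polynomials of degree at most three. In every polynomial, add independent Gaussian noise of standard deviation $1/k$ to the coefficient of every monomial of degree at most three. An algorithm reads the digits of the resulting coefficients as it needs them.

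Let $\tau$ be non-decreasing and time-constructible. We say that a randomized algorithm has \emph{smoothed time} $\tau$ iff, for all such sentences and all integers $k\geq1$, it returns the truth value of the perturbed sentence within $\tau(\ell+k)$ steps with probability at least $3/4$. This is a weak requirement. Up to a constant factor, it follows from a bound on the expected time of a correct algorithm.

\begin{theorem}\label{thm:smoothed}
If some algorithm has smoothed time $\tau$, then $\Th$ has a bounded-error randomized algorithm with worst-case time $\tau(\ell^{O(1)})^{O(1)}$. In particular:
\begin{enumerate}
\item[(a)] There is a $c>0$ such that $\tau(\ell)\ge2^{\ell^c}$ for infinitely many $\ell$.
\item[(b)] If $\tau(\ell)=2^{\ell^{O(1)}}$, then $\Th$ is decidable in bounded-error singly exponential time, and hence $\mathrm{NEXP}\subseteq\mathrm{BPEXP}$.
\end{enumerate}
\end{theorem}

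\begin{proof}
Given $\chi$, compute $\Phi$ and $m$ by Theorem~\ref{thm:main}. There are polynomially many coefficients. By Chebyshev's inequality, a polynomially bounded $k$ ensures that the noise has $C^3$ norm at most $1/m$ with probability $0.99$. Sample all digits that the algorithm can read, up to statistical distance $0.01$, and run it. The answer is the truth value of $\chi$ with probability above $2/3$.

Every language decidable in exponential time with a bounded number of alternations reduces in polynomial time to $\Th$~\cite{FR,Berman}. This gives (b). One such language is given, at each length $n$, by the lexicographically first truth table that has no circuit of size $2^{n/2}$, as in Kannan's argument~\cite{Kannan}. Bounded-error algorithms yield circuits with polynomial overhead. This gives (a).
\end{proof}

The proof uses only that the noise is small and can be sampled efficiently. So it also covers uniform noise, Weyl-weighted Gaussian noise, and noise restricted to some of the coefficients.

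\subsection{Stable Inputs}

Now let the functions $p_j$ be rational polynomials in the $x_i$, $\exp x_i$, $\sin x_i$ and $\cos x_i$, with exponents in unary. Let $\mathrm{Stable}_r$ be the following promise problem: given such a bounded sentence and a rational $\varepsilon>0$ for which it is $(r,\varepsilon)$-stable, find its truth value.

\begin{theorem}\label{thm:class}
~
\begin{enumerate}
\item[(a)] For each fixed $r\ge3$, $\mathrm{Stable}_r$ and $\Th$ are equivalent under polynomial-time many-one reductions.
\item[(b)] For each fixed $r\ge3$, the existential case of $\mathrm{Stable}_r$ is in NP. The case with three blocks $\exists\forall\exists$ is at least as hard as the $\forall\exists$ fragment of $\Th$.
\item[(c)] $\mathrm{Stable}_0$ is PSPACE-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Hardness follows from Theorem~\ref{thm:main}, since $\|g\|_3\le\|g\|_r$. Conversely, replace $\exp$, $\sin$ and $\cos$ by Taylor polynomials. A polynomially bounded degree makes the resulting perturbation smaller than $\varepsilon$ in the $C^r$ norm. This gives an equivalent sentence over the ordered field $\RR$.

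(b) For an existential sentence, guess a point of a sufficiently fine grid, and a sign vector that satisfies the matrix. Evaluate each $p_j$ with error at most $\varepsilon/4$. Accept iff each result lies within $3\varepsilon/4$ of a number with the guessed sign. For true sentences, a grid with polynomially long coordinates contains such a point. If the procedure accepts, a constant perturbation of size at most $\varepsilon$ makes the sentence true, so it is true by stability.

For the second claim we use a result of Schaefer and \v{S}tefankovi\v{c}~\cite{SS}, based on work of Jungeblut, Kleist and Miltzow: the $\exists\forall$ fragment of $\Th$ reduces to $\exists\forall$ sentences over $[-1,1]$ whose matrix is a monotone combination of strict inequalities. By negating and rescaling, the $\forall\exists$ fragment reduces to lax $\forall\exists$ sentences. For these we skip Lemma~\ref{lem:lax} in the proof of Theorem~\ref{thm:main}. The resulting prefix is $\exists\forall\exists$.

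(c) Choose a product grid with polynomially long coordinates, such that each $p_j$ varies by less than $\varepsilon/8$ on each cell. At each vertex compute an approximation $v$ of $p_j$ with error below $\varepsilon/8$, and replace it by $\sgn(v)\max\{|v|-\varepsilon/2,0\}$. Interpolate multilinearly. This perturbs $p_j$ continuously by less than $\varepsilon$, so the truth value is unchanged.

No cell has vertices of opposite signs. Hence the sign of the interpolant is constant on each relatively open face, and it can be found in polynomial space by inspecting the vertices of the face. The faces are products of grid points and open grid intervals. So the sentence becomes a finite game with polynomially many moves of polynomial length, which can be solved in polynomial space.

For hardness, take a quantified Boolean formula in negation normal form, and let all variables range over $[-1,1]$. Replace the two literals of an existential variable by $\pm x_i-1/2>0$, and those of a universal variable by $\pm x_i+1/2>0$. The winner of the Boolean game plays $\pm1$ and reads the opponent's moves by their signs. This wins with margin $1/2$, so the sentence is $(0,1/4)$-stable.
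\end{proof}

\section{Relation to Earlier Results}
\label{sec:related}

In the framework of Ratschan~\cite{Ratschan}, and of Gao, Avigad and Clarke~\cite{GAC}, an equation is replaced by a thin strip. Part (c) of Theorem~\ref{thm:class} is a variant of the PSPACE bound in~\cite{GAC}, and we include it for comparison. Continuous perturbations, which Franek, Ratschan and Zgliczynski~\cite{FRZ} use to treat equations, can produce such strips. Small changes of coefficients cannot. Theorem~\ref{thm:class} shows that this difference accounts for the whole gap between PSPACE and $\Th$. The upper bounds in that theorem concern the promise problem, and they make no claim about unstable inputs.

It is easy to protect a sentence against perturbations of additive constants alone. For example, $\exists v\in[-1,1]\ \forall s\in[0,1]\ v-sp=0$ expresses $p=0$ whatever small constant is added to its atom. Such devices rely on exact identities among the remaining coefficients. Theorem~\ref{thm:main} has none of these available, since every perturbation may depend on every variable.

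Several ingredients of the proof have precedents. Recovering arithmetic from incidences goes back to von Staudt and underlies Mn\"ev's universality theorem~\cite{Mnev}. Miltzow and Schmiermann~\cite{MS} obtain multiplication from second-order Taylor terms at a small scale, for existential constraints in which addition is exact. The thresholds in Lemma~\ref{lem:lax} follow the approximations of Gabrielov and Vorobjov~\cite{GV}. Schaefer and \v{S}tefankovi\v{c}~\cite{SS} study related normal forms for a fixed number of blocks. Lemma~\ref{lem:lax} increases the number of blocks, and so it does not address their conjecture on closed cubes.

\section{Conclusion}
\label{sec:conclusion}

We have shown that every first-order sentence over the reals has an equivalent stable sentence of polynomial size, with an inverse polynomial margin. So excluding ill-conditioned inputs does not lower the complexity of the general decision problem. A numerical method with singly exponential smoothed time would give a randomized singly exponential algorithm for the whole theory.

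The construction uses many sign conditions on each polynomial. We do not know whether the result holds when equations are allowed, but every occurrence of a polynomial is perturbed independently in all variables. The cases $r=1$ and $r=2$ of Theorem~\ref{thm:class} also remain open here, as does the average case with purely random polynomials.

\end{document}
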